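\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,a4wide,cite}
\numberwithin{equation}{section}

\title{\textbf{Long-lived stop at the LHC:\\ optimal bounds for all lifetimes}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We study how well displaced vertices and metastable tracks together cover the
lifetime range of a stop NLSP, with or without R-parity. We derive a sharp
inequality between the two signals that contains neither the lifetime nor the
momentum spectrum. In an ideal detector of the size of CMS, at least $38\%$ of the
non-prompt stops must give one of the two. Under the assumptions of Covi and Dradi,
this raises the lifetime-independent reach at $3000\,\mathrm{fb}^{-1}$ from $2.2$ to
about $2.35$ TeV, and to the ceiling of about $2.5$ TeV if tracks are identified in
the tracker alone. We then allow for an arbitrary, unknown detector response and
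obtain the best possible bounds on the efficiency of a search at every lifetime
from its values at finitely many. Gaps between searches can thus be excluded
without simulating them.
\end{abstract}

\section{Introduction}

Dark Matter (DM) calls for particles beyond the Standard Model, and in local
supersymmetry the gravitino is a natural candidate. If it is the lightest
superpartner (LSP), it can be the DM both when R-parity is conserved (RPC) and when
it is weakly violated (RPV)~\cite{Takayama,Buchmuller}. The next-to-lightest
superpartner (NLSP) then has a long lifetime, unknown over many orders of
magnitude. A collider test of the scenario has to cover that whole range.

Covi and Dradi~\cite{CD} addressed this problem for a stop NLSP. They counted
decays in the pixel detector, in the tracker and outside CMS, with unit efficiency
and no background, and asked for ten in one class. Using a Monte Carlo scan and an
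approximation with one fitted boost, they found that all macroscopic lifetimes are
covered up to $m_{\tilde t}\simeq1400$ $(2200)$ GeV at $\sqrt s=14$ TeV with $25$
$(3000)\,\mathrm{fb}^{-1}$.\footnote{These are the NLO values in section 4.4
of~\cite{CD}. The conclusion of that paper quotes 1600 GeV at the lower luminosity.}
They remarked that adding the signals could improve the coverage.

Recasts of Run 1 searches followed~\cite{Liu,Csaki}, excluding stops below about
800 GeV for $c\tau\gtrsim1$ mm, and Run 2 searches have been recast for related
colored particles~\cite{Calibbi,Huang}. ATLAS excludes $\tilde t\to q\mu$ below 1.3
TeV for lifetimes from 0.01 to 30 ns~\cite{ATLASdv}, and has recently improved its
limits, mainly below 5 ns~\cite{ATLASrun3}. CMS excludes stable stops up to 1.47
TeV~\cite{CMShscp}.

These works obtain the lifetime dependence by simulating or reweighting events in
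a model of the detector. Faster reinterpretations rescale the limits with an
effective boost or survival fraction, itself calibrated on
simulations~\cite{SModelS,Belanger}. To our knowledge, no existing method gives a
bound valid for every spectrum or for every detector response.

In this paper we derive bounds of both kinds and show that they are optimal. They
have a common origin: an ideal detector with a single boost is the exact worst
case, both among all spectra and among all detectors with given efficiencies at two
lifetimes. The mathematical tools are classical, namely Jensen's inequality and the
Markov moment problem~\cite{Krein,Karlin}, which is closely related to the
generalized Neyman--Pearson lemma~\cite{Dantzig}. What is new is the reduction of
the coverage problem to them and the bounds that result.

Section 2 recalls the two models and states our basic assumption. In section 3 we
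derive the bounds, compare them with~\cite{CD}, apply them to current searches and
discuss backgrounds. Section 4 contains our conclusions.

\section{Stop NLSP with and without R-parity}

We consider QCD pair production of the lightest stop, with the other colored
superpartners decoupled. The RPC decay is $\tilde t\to t\,\psi_{3/2}$, while
bilinear RPV with parameter $\epsilon$ allows $\tilde t\to b\,\ell^+$. The widths
given in~\cite{CD} correspond to
\begin{align}
\tau_{\rm RPC}&\simeq18.8\,\mathrm{s}
 \left(\frac{500\,\mathrm{GeV}}{m_{\tilde t}}\right)^{5}
 \left(\frac{m_{3/2}}{1\,\mathrm{GeV}}\right)^{2},\label{rpc}\\
\tau_{\rm RPV}&\simeq4.3\times10^{-7}\,\mathrm{s}
 \left(\frac{500\,\mathrm{GeV}}{m_{\tilde t}}\right)
 \left(\frac{\epsilon\sin\theta/\cos\beta}{10^{-8}}\right)^{-2},\label{rpv}
\end{align}
where $\theta$ is the stop mixing angle and $\tan\beta$ the ratio of the Higgs
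expectation values. Neither $m_{3/2}$ nor $\epsilon$ affects production, so the
width $\Gamma=1/\tau$ is a free parameter.

Let us fix the stop mass and branching ratios, and denote by $\omega$ all the random
features of an event other than the two proper decay times $t_1,t_2$. These include
the hard process, the hadronization, the paths the R-hadrons would follow if they
were stable, the rest-frame decay kinematics and the detector noise. We assume that
\emph{the distribution of $\omega$ does not depend on $\Gamma$, and that $t_1,t_2$
are exponential variables of rate $\Gamma$, independent of each other and of
$\omega$}. This is the narrow-width approximation with a common lifetime for all
stop hadrons. It also underlies the lifetime reweighting used by the
experiments~\cite{ATLASdv}.

\section{Decay of stop NLSP at LHC}

\subsection{The detector}

For given $\omega$, each stop has three proper times $T_0\le T_1\le T_2$. At $T_0$
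it leaves the prompt region and at $T_1$ it leaves the volume where vertices are
reconstructed. At $T_2$ it has travelled far enough to count as a metastable track.
The only property we need is a number $\rho\ge1$ such that
\begin{equation}
T_2-T_0\le\rho\,(T_1-T_0).\label{rho}
\end{equation}

Along the path $dT=m_{\tilde t}\,dl/p$, with $c=1$. In free flight the momentum
therefore cancels from Eq.~(\ref{rho}). Suppose that the outer boundary fits inside
the vertexing volume scaled by $\rho_0$ about the interaction point, and the prompt
region inside the same volume scaled by $\delta<1$. In every direction
$T_2\le\rho_0T_1$ and $T_0\le\delta T_1$. Since $(\rho_0-u)/(1-u)$ does not decrease
with $u$, we may take
\begin{equation}
\rho=\frac{\rho_0-\delta}{1-\delta}.
\end{equation}
We model the CMS tracker, pixels included, as a cylinder of radius 1.1 m and
half-length 2.8 m, and the whole detector as one of radius 7.3 m and half-length
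10.8 m~\cite{CMSdet}. Then $\rho_0=6.64$, and $\rho=7$ is admissible for any
$\delta\le0.05$.

Bending and energy loss, neglected in~\cite{CD}, only change the value of $\rho$.
If the arc lengths obey Eq.~(\ref{rho}) with a ratio $\rho_{\rm arc}$ and the
momentum stays between $\kappa p$ and $p$, the proper times obey it with
$\rho=\rho_{\rm arc}/\kappa$. If some R-hadrons violate Eq.~(\ref{rho}), for
instance by coming to rest, the next subsection applies to the remaining ones.

\subsection{Analysis for an arbitrary spectrum}
\label{spectrum}

Let $N$ be the expected number of stops and anti-stops with decay time $t>T_0$. Let
$N_D$ be the number with $T_0<t\le T_1$ and $N_T$ the number with $t>T_2$. We define
\begin{equation}
X=e^{-\Gamma(T_1-T_0)},\qquad
\langle Y\rangle=\frac{\mathbb E\,[e^{-\Gamma T_0}Y]}{\mathbb E\,[e^{-\Gamma T_0}]},
\end{equation}
where $\mathbb E$ averages over the produced particles. The decay law gives
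\begin{equation}
\frac{N_D}{N}=1-\langle X\rangle,\qquad
\frac{N_T}{N}=\big\langle e^{-\Gamma(T_2-T_0)}\big\rangle
\ge\langle X^\rho\rangle\ge\langle X\rangle^\rho .
\end{equation}
The first inequality is Eq.~(\ref{rho}), and the second is Jensen's inequality for
the convex function $X^\rho$. Eliminating $\langle X\rangle$, we obtain our first
main result,
\begin{equation}
\boxed{\;\frac{N_D}{N}+\left(\frac{N_T}{N}\right)^{1/\rho}\ge1\;}\label{main}
\end{equation}
It holds for every lifetime, mass, collider energy and momentum distribution. In
particular, QCD corrections to the spectrum cannot affect it.

Nothing stronger follows from Eq.~(\ref{rho}), apart from the trivial
$N_D+N_T\le N$. To see this, take $T_0=0$ and $T_2=\rho T_1$. A single boost gives
the point
\begin{equation}
(N_D/N,\;N_T/N)=(1-X,\;X^\rho),\qquad0<X<1,\label{curve}
\end{equation}
which saturates Eq.~(\ref{main}). Mixtures of boosts fill the convex hull of this
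curve, whose closure is the entire region allowed by the two inequalities.

Consider first two separate searches, sensitive when $N_D\ge n_D$ and when
$N_T\ge n_T$ respectively. If both fail, Eq.~(\ref{main}) implies
$n_D/N+(n_T/N)^{1/\rho}>1$. The left-hand side decreases with $N$, so every lifetime
is covered once $N\ge N_*$, where
\begin{equation}
\frac{n_D}{N_*}+\left(\frac{n_T}{N_*}\right)^{1/\rho}=1.\label{separate}
\end{equation}
For $N<N_*$ there is an $X\in(0,1)$ with $1-n_D/N<X<(n_T/N)^{1/\rho}$, and both
searches fail at that point of the curve~(\ref{curve}). Thus $N_*$ is the exact
worst-case threshold. For $\rho=7$ and $n_D=n_T=10$ it is $N_*=49.2$.

Now let us add the two signals, with constant efficiencies $f_D$ and $f_T$. By
Eq.~(\ref{main}),
\begin{equation}
f_DN_D+f_TN_T\ge\Phi N,\qquad
\Phi=\min_{0\le X\le1}\big[f_D(1-X)+f_TX^\rho\big].\label{sum}
\end{equation}
For $\rho=1$ we have $\Phi=\min(f_D,f_T)$. For $\rho>1$ the bracket is convex and
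stationary at $X_*=(f_D/\rho f_T)^{1/(\rho-1)}$, where $f_TX_*^\rho=f_DX_*/\rho$. Its
minimum lies at $\min(X_*,1)$, so that
\begin{equation}
\Phi=\begin{cases}
f_D\left[1-\dfrac{\rho-1}{\rho}
\left(\dfrac{f_D}{\rho f_T}\right)^{1/(\rho-1)}\right], & f_D<\rho f_T,\\[3ex]
f_T, & f_D\ge\rho f_T .
\end{cases}\label{phi}
\end{equation}
For unit efficiencies and $\rho=7$ we find $\Phi=1-\frac67\,7^{-1/6}=0.380$.

The second line of Eq.~(\ref{phi}) gives a simple design criterion. If the vertex
efficiency is at least $\rho$ times the track efficiency, the recorded fraction of
non-prompt stops never falls below its value for a stable stop.

\subsection{Analysis for an arbitrary detector response}
\label{response}

Real efficiencies depend on position, velocity and charge, and a trigger can depend
on both decays at once. We now drop Eq.~(\ref{rho}) and the constant efficiencies,
and keep only the assumption of section 2.

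Take any event selection, which may be the union of several searches. Let
$K(t_1,t_2)\in[0,1]$ be the probability of passing it at given decay times, averaged
over $\omega$. This function does not depend on $\Gamma$. The density of the decay
times, $\Gamma^2e^{-\Gamma(t_1+t_2)}$, depends only on $s=t_1+t_2$. With
$k(s)=s^{-1}\int_0^sK(t,s-t)\,dt$, the efficiency is therefore
\begin{equation}
A(\Gamma)=\Gamma^n\int_0^\infty s^{n-1}e^{-\Gamma s}\,k(s)\,ds,
\qquad0\le k\le1,\label{laplace}
\end{equation}
with $n=2$. The same formula holds with $n=1$ for the selection of one stop, if this
does not depend on when the other decays. We call any measurable $k$ with values in
$[0,1]$ a response. Since $A/\Gamma^n$ does not increase with $\Gamma$, we have at
once
\begin{equation}
A(\Gamma)\ge(\Gamma/\Gamma_0)^nA(\Gamma_0)\qquad\text{for }\Gamma\le\Gamma_0.
\label{power}
\end{equation}

Suppose now that $A$ is known only at $\Gamma_1<\dots<\Gamma_J$. We want its exact
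range at any other $\Gamma$, and we follow the method of the Markov moment
problem~\cite{Krein,Karlin}.

We use the rule of signs for exponential sums~\cite{Polya}: a nonzero sum
$\sum_{i=1}^Ma_ie^{-\gamma_is}$ with $\gamma_1<\dots<\gamma_M$ has no more real
zeros, counted with multiplicity, than there are sign changes in $a_1,\dots,a_M$.
Given $M-1$ distinct points, linear algebra provides a nonzero sum vanishing at all
of them. By the rule, these zeros are simple, there are no others, and the
coefficients are nonzero and alternate in sign.

A \emph{step response} is one that alternates between 0 and 1 at finitely many
switching points $s>0$. Let $k^+$ be a step response with exactly $J$ switches and
final value 1, and let $A^+$ be its efficiency. We choose
\begin{equation}
E(s)=e^{-\Gamma s}-\sum_{j=1}^Jc_j\,e^{-\Gamma_js}
\end{equation}
to vanish at the switches. Let $\ell$ be the number of $\Gamma_j$ below $\Gamma$. At
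large $s$ the smallest exponent dominates, and its coefficient has sign
$(-1)^\ell$. Hence, away from the switches, $(-1)^\ell E$ is positive where $k^+=1$
and negative where $k^+=0$. For every response $k$ it follows that
$(-1)^\ell E\,(k^+-k)\ge0$. Multiplying by $\Gamma^ns^{n-1}$ and integrating, we get
\begin{equation}
(-1)^\ell\Big\{A^+(\Gamma)-A(\Gamma)
-\sum_{j=1}^Jc_j\Big(\frac{\Gamma}{\Gamma_j}\Big)^{n}
\big[A^+(\Gamma_j)-A(\Gamma_j)\big]\Big\}\ge0.\label{dual}
\end{equation}
For a step response $k^-$ with $J$ switches and final value 0, the same argument
gives the opposite inequality. If $k^+$ and $k^-$ both reproduce the $J$ known
values, the sums vanish and we obtain our second main result,
\begin{equation}
\boxed{\;(-1)^\ell A^-(\Gamma)\le(-1)^\ell A(\Gamma)\le(-1)^\ell A^+(\Gamma)\;}
\label{envelope}
\end{equation}
These bounds are optimal, because $k^\pm$ are themselves responses compatible with
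the data. Errors on the input values propagate linearly through Eq.~(\ref{dual}).

It remains to show that such $k^\pm$ exist. Let $C\subset\mathbb R^{J+1}$ be the set
of vectors $(A(\Gamma_1),\dots,A(\Gamma_J),A(\Gamma))$ given by all responses, and
$C'$ its projection on the first $J$ coordinates. The responses form a convex,
weak-$*$ compact set, so $C$ is convex and compact. It has an interior because the
exponentials are linearly independent.

A boundary point of $C$ maximizes a nonzero linear function on $C$. Its response
therefore maximizes $\int s^{n-1}\tilde E\,k\,ds$ for some nonzero sum $\tilde E$ of
$J+1$ exponentials. It must equal 1 where $\tilde E>0$ and 0 where $\tilde E<0$,
almost everywhere, so it is a step response with at most $J$ switches. In the same
way, data on the boundary of $C'$ determine a unique step response with at most
$J-1$ switches, and in that exceptional case $A$ is known exactly. Conversely, a
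step response with at most $J-1$ switches has the sign pattern of a sum of the
$e^{-\Gamma_js}$, so its data lie on the boundary of $C'$.

For data in the interior of $C'$, the points of $C$ above them form a segment of
positive length. Its endpoints lie on the boundary of $C$, so by the preceding
paragraph they are step responses with exactly $J$ switches. If their final values
were equal, Eq.~(\ref{dual}) or its opposite, applied in both directions, would give
them the same $A(\Gamma)$. One of them is thus $k^+$ and the other $k^-$, which
completes the derivation.

The first two cases can be written explicitly. Set $Q_1(x)=e^{-x}$ and
$Q_2(x)=(1+x)e^{-x}$, so that the interval $s>b$ contributes $Q_n(b\Gamma)$ to
Eq.~(\ref{laplace}). For $J=1$ we fix $a$ and $b$ by
$1-Q_n(a\Gamma_1)=Q_n(b\Gamma_1)=A(\Gamma_1)$ and find
\begin{equation}
1-Q_n(a\Gamma)\le A(\Gamma)\le Q_n(b\Gamma)\qquad\text{for }\Gamma<\Gamma_1,
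\end{equation}
with both inequalities reversed for $\Gamma>\Gamma_1$.

For $J=2$, the response $k^+$ vanishes on an interval $a<s<b$ and equals 1
elsewhere. Its endpoints are fixed by
\begin{equation}
1-Q_n(a\Gamma_j)+Q_n(b\Gamma_j)=A(\Gamma_j),\qquad j=1,2.\label{ab}
\end{equation}
Between the two widths $\ell=1$, so $A\ge A^+$. The derivative of $A^+$ is
$\Gamma^{n-1}(a^ne^{-a\Gamma}-b^ne^{-b\Gamma})$, which changes sign once, from
negative to positive. Evaluating $A^+$ at that point gives, for all
$\Gamma_1\le\Gamma\le\Gamma_2$,
\begin{equation}
A(\Gamma)\ge1-Q_n(x)+Q_n(\rho_{\rm eff}\,x),\qquad
\rho_{\rm eff}=\frac ba,\quad x=\frac{n\ln\rho_{\rm eff}}{\rho_{\rm eff}-1}.
\label{gap}
\end{equation}
For $n=1$ this is Eq.~(\ref{phi}) with unit efficiencies and $\rho=\rho_{\rm eff}$.
The deepest dip that any detector can hide between two lifetimes is thus that of an
ideal detector with one blind shell and one boost.

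\subsection{Comparison and discussion}

We can test the first bound on Table 2 of~\cite{CD}, which refers to
$m_{\tilde t}=2$ TeV. At $\tau=325.4$ ns it gives $N_D/N=0.032$.
Eq.~(\ref{main}) with $\rho=7$ then requires $N_T/N\ge0.796$, and the tabulated
fractions give $0.842$.

The same table illustrates the second bound. The fraction of stops decaying in the
pixel detector, in the tracker or outside is $0.7545$ at $3.254$ ns and $0.8722$ at
$325.4$ ns. Eq.~(\ref{ab}) with $n=1$ gives $a=4.57$ ns and $b=49.7$ ns, hence
$\rho_{\rm eff}=10.9$. Up to the statistical errors of the table, the fraction
therefore exceeds $0.28$ throughout the two decades in between. This conclusion
uses just those two numbers and no information on the geometry or the spectrum.

To convert event numbers into masses we need the cross section, and this step is an
estimate. At 13 TeV the approximate NNLO+NNLL values are $6.8\pm0.8$ fb at 1 TeV and
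$15\pm4$ ab at 2 TeV~\cite{ATLASdv}, which corresponds to a factor $e$ every 163.5
GeV. We use an exponential with this slope, together with the scaling
$\sigma=m_{\tilde t}^{-2}F(m_{\tilde t}/\sqrt s)$, valid up to logarithms. At 14 TeV
this gives
\begin{equation}
\sigma\simeq12.9\,\mathrm{ab}\times
\exp\left(-\frac{m_{\tilde t}-2154\,\mathrm{GeV}}{176\,\mathrm{GeV}}\right).
\label{sigma}
\end{equation}
For a luminosity $L$, Jensen's inequality gives
$N\ge2\sigma L\,e^{-\mathbb E[T_0]/\tau}$. With a prompt region of a few
millimeters, $\mathbb E[T_0]$ is some tens of picoseconds. We consider lifetimes
well above this and set $N=2\sigma L$.

\begin{table}[t]
\centering
\begin{tabular}{|l|c|c|c|c|c|}
\hline
Strategy & $\rho$ & $f_T$ & Fraction & $N$ needed & Reach (TeV)\\
\hline\hline
Separate searches & 7 & 1 & 0.203 & 49.2 & 2.23\\
Sum & 7 & 1 & 0.380 & 26.3 & 2.34\\
Sum, $30\%$ momentum loss & 10 & 1/2 & 0.247 & 40.4 & 2.27\\
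Sum, tracker-only tracks & 1 & 1/2 & 1/2 & 20 & 2.39\\
Sum, tracker-only tracks & 1 & 1 & 1 & 10 & 2.51\\
\hline
\end{tabular}
\caption{Lifetime-independent reach for ten recorded stops at 14 TeV and
$3000\,\mathrm{fb}^{-1}$, with $f_D=1$ and no background. The fractions and the
values of $N$ are exact worst cases, rounded. The masses rely on
Eq.~(\ref{sigma}) and share a normalization uncertainty of about 50 GeV.}
\label{table}
\end{table}

The results are shown in Table~\ref{table}. The first row is the strategy
of~\cite{CD}, with the pixel detector and the tracker merged. It gives 2.23 TeV, and
1.39 TeV at $25\,\mathrm{fb}^{-1}$, in agreement with their scan although no boost
has been fitted. Adding the signals lowers the required cross section by a factor
$1.87$. The third row shows that the sum still does better than their result if the
stops lose $30\%$ of their momentum and half of the tracks are missed, a rough
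allowance for neutral R-hadrons.

The last two rows count a track as soon as it has crossed the tracker, as
tracker-only selections aim to do~\cite{CMStracker}. No strategy can record ten
stops when fewer than ten are produced, so the last row is the ceiling for this
criterion.

\subsection{RPC and RPV models}

The bounds do not refer to the decay channel, so they apply to both models. For
$\rho=7$ and unit efficiencies the worst case is at $X_*=0.723$. For a central stop
with the typical boost $\beta\gamma=0.66$ of~\cite{CD}, this means $\tau\simeq17$
ns. At $m_{\tilde t}=2.3$ TeV, Eqs.~(\ref{rpc}) and~(\ref{rpv}) place this point at
$m_{3/2}\simeq1.4$ MeV or at $\epsilon\sin\theta/\cos\beta\simeq2\times10^{-8}$.

We can also join two published searches. At a given mass, let $R_D\ge1$ be the ratio
of the predicted cross section to the limit from a displaced search at lifetime
$\tau_0$. Let $R_T>1$ be the same ratio for a stable-particle search. We take a
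point to remain excluded when its yield increases in every signal region. By
Eq.~(\ref{power}) with $n=2$, the displaced search then excludes
$\tau_0\le\tau\le\tau_0\sqrt{R_D}$, whatever its trigger and cuts.

For the stable search, suppose that every selected candidate leaves the detector
within a proper time $T$, and that the decay of its partner does not veto it. A
selected event then remains selected with probability at least $e^{-T/\tau}$, so all
$\tau\ge T/\ln R_T$ are excluded. No lifetime above $\tau_0$ survives if
\begin{equation}
\sqrt{R_D}\,\ln R_T\ge T/\tau_0.\label{join}
\end{equation}
The time $T$ is easily bounded, since inertial motion maximizes the proper time
between two events. A particle that reaches a distance $d$ within a laboratory time
$d/v_0$ has aged by at most $d\,(v_0^{-2}-1)^{1/2}$, however it was bent or slowed.

As an example we take the RPV decay $\tilde t\to q\mu$, with $\tau_0=30$ ns
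from~\cite{ATLASdv}. The CMS search~\cite{CMShscp} requires $|\eta|<1$, and
particles slower than about $0.5\,c$ miss its trigger window. Taking
$d=7.3\,\mathrm m\times\cosh1$ and $v_0=0.5$ gives $T=65$ ns and $T/\tau_0=2.17$. We
estimate the two ratios from the quoted mass limits, treating the cross-section
limits as flat in mass:
\begin{equation}
\ln R_D\simeq\frac{1300\,\mathrm{GeV}-m_{\tilde t}}{163.5\,\mathrm{GeV}},\qquad
\ln R_T\simeq\frac{1470\,\mathrm{GeV}-m_{\tilde t}}{163.5\,\mathrm{GeV}}.
\end{equation}
At 1200 GeV the left-hand side of Eq.~(\ref{join}) is $2.24$. Under these
assumptions, and in the R-hadron model used by CMS, masses from 1 TeV (the lowest
simulated in~\cite{ATLASdv}) to about 1.2 TeV are excluded for every
$\tau\ge0.01$ ns. Weakening both limits by a factor 1.5 would lower this by 66 GeV.

This figure is an estimate, and we do not claim it as the strongest limit that
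present data allow. Recasts of ionization searches, such as~\cite{Huang}, probe the
intermediate lifetimes directly and may well go higher.

\subsection{Background and coincidence counting}

Backgrounds do not enter Eq.~(\ref{main}). For separate searches they only change
the thresholds $n_D$ and $n_T$ in Eq.~(\ref{separate}). For a combined test whose
sensitivity increases with both yields, lowering $N_T$ until Eq.~(\ref{main}) is
saturated can only reduce the sensitivity. The worst case over all lifetimes and
spectra is therefore found by minimizing over the single variable $X$ in
Eq.~(\ref{curve}).

Ref.~\cite{CD} proposed to suppress backgrounds by requiring both stops to be seen.
Consider events in which neither stop is prompt, and assume that the two are
reconstructed independently. At fixed flight times their decays are independent,
and by Eq.~(\ref{sum}) each is recorded with probability at least $\Phi$. For any
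correlation between their momenta we thus have
\begin{equation}
P(\text{both})\ge\Phi^2,\qquad P(\text{at least one})\ge1-(1-\Phi)^2.
\end{equation}
Both bounds are saturated when the two stops share the minimizing value of $X$. For
$\rho=7$ and unit efficiencies they equal $0.145$ and $0.616$.

In that configuration a coincidence requirement keeps fewer than a quarter of the
events with a signal, even if mixed vertex--track pairs are accepted. The tables
of~\cite{CD} suggest a much smaller loss because their two lifetimes lie on either
side of the critical one.

\section{Conclusion}

We have determined the exact worst-case coverage of the stop lifetime by displaced
vertices and metastable tracks. Eq.~(\ref{main}) relates the two signals through a
single ratio of flight times and holds for every spectrum. It gives the threshold
for separate searches, the guaranteed fraction for their sum, and a condition under
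which no intermediate lifetime is harder than the stable limit. In the setting
of~\cite{CD}, the reach at $3000\,\mathrm{fb}^{-1}$ grows from 2.2 to about 2.35 TeV
with the same signals, and to the ceiling of about 2.5 TeV with tracker-only
tracks.

For real searches, Eq.~(\ref{envelope}) gives the exact range of the efficiency at
any lifetime from its values at finitely many others, with no model of the
detector. It can replace an uncontrolled interpolation or a fitted boost by a
guaranteed interval. Neither result is specific to the stop, and both apply to
other pair-produced long-lived particles.

The inequalities are exact under the stated assumptions. The masses in
Table~\ref{table} are idealized estimates, like those of~\cite{CD}, and a realistic
forecast will require the efficiencies and backgrounds of the upgraded detectors.

\begin{thebibliography}{99}

\bibitem{Takayama} F.~Takayama and M.~Yamaguchi, Phys.\ Lett.\ B 485 (2000) 388
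[hep-ph/0005214].

\bibitem{Buchmuller} W.~Buchm\"uller, L.~Covi, K.~Hamaguchi, A.~Ibarra and
T.~Yanagida, JHEP 03 (2007) 037 [hep-ph/0702184].

\bibitem{CD} L.~Covi and F.~Dradi, \emph{Long-Lived stop at the LHC with or without
R-parity}, arXiv:1403.4923.

\bibitem{Liu} Z.~Liu and B.~Tweedie, JHEP 06 (2015) 042 [arXiv:1503.05923].

\bibitem{Csaki} C.~Cs\'aki, E.~Kuflik, S.~Lombardo, O.~Slone and T.~Volansky,
arXiv:1505.00784.

\bibitem{Calibbi} L.~Calibbi, F.~D'Eramo, S.~Junius, L.~Lopez-Honorez and
A.~Mariotti, arXiv:2102.06221.

\bibitem{Huang} W.~Huang, H.~Du, F.~Luo and M.~Takeuchi, arXiv:2608.21799.

\bibitem{ATLASdv} ATLAS Collaboration, Phys.\ Rev.\ D 102 (2020) 032006
[arXiv:2003.11956].

\bibitem{ATLASrun3} ATLAS Collaboration, arXiv:2603.01991.

\bibitem{CMShscp} CMS Collaboration, JHEP 04 (2025) 109 [arXiv:2410.09164].

\bibitem{SModelS} J.~Heisig, S.~Kraml and A.~Lessa, arXiv:1808.05229.

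\bibitem{Belanger} G.~B\'elanger \emph{et al.}, arXiv:1811.05478.

\bibitem{Krein} M.~G.~Krein and A.~A.~Nudel'man, \emph{The Markov Moment Problem and
Extremal Problems}, American Mathematical Society (1977).

\bibitem{Karlin} S.~Karlin and W.~J.~Studden, \emph{Tchebycheff Systems: With
Applications in Analysis and Statistics}, Interscience (1966).

\bibitem{Dantzig} G.~B.~Dantzig and A.~Wald, Ann.\ Math.\ Statist.\ 22 (1951) 87.

\bibitem{CMSdet} CMS Collaboration, JINST 3 (2008) S08004.

\bibitem{Polya} G.~P\'olya and G.~Szeg\H{o}, \emph{Problems and Theorems in
Analysis II}, Springer (1976), Part V, Chapter 1.

\bibitem{CMStracker} CMS Collaboration, arXiv:1609.08382.

\end{thebibliography}
\end{document}
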